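\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\Sm}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\rk}{\operatorname{rk}}

\title[Injective convolution operators]{Injective convolution operators that lower dimension\\ on the $\ell^p$-spaces of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
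We ask when there is a bounded, injective, equivariant map from $\ell^p(G)^m$ to $\ell^p(G)^n$ with $m>n$. There is none for $p\geq 2$, and if $G$ is amenable there is none with a finitely supported kernel. We construct such maps for all $p<2$ over many amenable groups, including every finitely generated elementary amenable group that is not virtually abelian. For these groups and $p>1$ the maps can have dense range, so no $\ell^p$-analogue of von Neumann dimension is invariant under weak isomorphisms. Outside a class of groups of Burnside type, the injections exist precisely when $p<2$ and the von Neumann algebra of $G$ has type $\mathrm{II}_1$. For amenable groups with infinite conjugacy classes, a generic summable kernel with sum zero gives an example.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a countable group. Von Neumann dimension attaches a number to each closed invariant subspace of $\ell^2(G)^n$, and much of its usefulness comes from its invariance under \emph{weak isomorphisms}: bounded equivariant maps that are injective and have dense range \cite{Luck}. In particular, there is no equivariant injection of $\ell^2(G)^m$ into $\ell^2(G)^n$ when $m>n$.

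Gromov \cite{Gr} described von Neumann dimension for amenable groups as a growth rate along F{\o}lner sets, and raised the problem of finding a similar theory for $\ell^p(G)$. Gournay \cite{Go1,Go2} developed this suggestion, and Hayes \cite{Ha} extended it to sofic groups. One of Gournay's conclusions is that, for amenable $G$ and $m>n$, no equivariant map $\ell^p(G)^m\to\ell^p(G)^n$ of \emph{finite type} (that is, with a finitely supported kernel) is injective. For $p>2$, Monod and Petersen \cite{MP} found an obstruction to a dimension theory with good continuity properties. The range $p<2$ has looked more promising, and as far as we know the following basic question has remained open there. \emph{If $G$ is amenable and $m>n$, can a bounded equivariant map $\ell^p(G)^m\to\ell^p(G)^n$ be injective?}

We show that it can. Amenability turns out to be the wrong dividing line, and what matters is the type of the group von Neumann algebra $L(G)$. Theorem~\ref{main} says that such a map exists if and only if $p<2$ and $G$ has no finite normal subgroup with virtually abelian quotient. The theorem excludes some groups of Burnside type, but we know of no amenable group that it excludes. One summable kernel works for all $p<2$, and we can take $n=1$ and $m=\infty$.

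The proof starts from an idea of Katznelson \cite{Katz} and Newman \cite{New}: a function on the circle can have small support and yet have Fourier coefficients close to those of $1$ in $\ell^q(\Z)$, for $q>2$. In \S\ref{secflat} we prove a noncommutative version, in which a small projection in $L(G)$ is spread out by a random unitary. In \S\ref{secrank} we find elements of $\ell^1(G)$ whose rank is small over the whole centre of $L(G)$. Together these let us recover a vector in $\ell^p(G)$, to any given accuracy, from an output of arbitrarily small dimension. In \S\ref{secmain} we fit infinitely many such outputs into one copy of $\ell^p(G)$.

We then prove two complements. Theorem~\ref{weakiso} gives weak isomorphisms between $\ell^p(G)^m$ and $\ell^p(G)^n$ for every $p\in(1,\infty)$ other than $2$; it applies, for example, to the Heisenberg group and to $\Q\rtimes\Q_+^\times$. Theorem~\ref{generic} says that for every amenable group with infinite conjugacy classes, injectivity is generic among summable kernels with sum zero. Appendix~\ref{remarks} contains comments on the decay of our kernels, on earlier work, and on the groups that we have not been able to handle.

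\section{Convolution and the group von Neumann algebra}

Groups are countable and discrete, and scalars are complex. We write convolution as juxtaposition, identify $s\in G$ with its point mass, and write $1$ for the identity. The group acts on $\ell^p(G)$ by $\xi\mapsto\xi s$, so left convolution is equivariant. The symbol $\|\cdot\|_p$ always means the norm of $\ell^p(G)$, and the norm of a row or matrix is the sum of the norms of its entries. We use freely that $\|x\|_p$ decreases with $p$, that $\ell^1(G)$ acts contractively on both sides of $\ell^p(G)$, and that
\begin{equation}\label{holder}
\|xy\|_\infty\leq\|x\|_q\|y\|_p\quad\text{when } p^{-1}+q^{-1}\geq1.
\end{equation}

We view $M=L(G)$ as the algebra of $x\in\ell^2(G)$ that act boundedly on $\ell^2(G)$ by left convolution, and write $\|x\|$ for the operator norm. Thus $\C G\subset\ell^1(G)\subset M$. The trace is $\tau(x)=x(1)$, and $\|xyz\|_2\leq\|x\|\,\|y\|_2\|z\|$. For $x\in M$, we denote the left and right support projections by $l(x)$ and $r(x)$, and the central support by $c(x)$.

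Let $\ctr$ be the centre-valued trace, which is the $\tau$-preserving conditional expectation onto the centre of $M$. We need the following facts about projections $e,f\in M$ \cite[Chapter~8]{KR}. We have $\ctr(e\vee f)\leq\ctr e+\ctr f$, and $e$ is equivalent to a subprojection of $f$ if and only if $\ctr e\leq\ctr f$. If $M$ has type $\mathrm{II}_1$, then every central element between $0$ and $\ctr f$ is the centre-valued trace of a subprojection of $f$. The \emph{rank} of $x\in M$ is the central element
\[
\rk x:=\ctr l(x)=\ctr r(x).
\]
Its support is $c(x)$, and $\rk(yxz)\leq\rk x$ for all $y,z\in M$.

We write $\Delta$ for the normal subgroup of elements with finite conjugacy class, and say that $G$ is \emph{icc} if $G$ is infinite and $\Delta=\{1\}$. Central elements of $M$ are constant on conjugacy classes and hence are supported in $\Delta$. It follows that
\begin{equation}\label{offDelta}
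\ctr s=0\quad\text{for } s\in G\setminus\Delta.
\end{equation}
We call $G$ \emph{nearly abelian} if it has a finite normal subgroup $K$ such that $G/K$ is virtually abelian. Then $L(G/K)$ is a direct summand of $M$ of type~I. If $G$ is not nearly abelian, then either $\Delta$ has infinite index or $[\Delta,\Delta]$ is infinite, and a theorem of Kaniuth \cite{Kan} says that in both cases $M$ has type $\mathrm{II}_1$.

A row $a\in\ell^1(G)^m$ acts on columns $\xi\in\ell^p(G)^m$ by $a\xi=\sum_ia_i\xi_i$. Let $\ee_j$ be the row with $1$ in the $j$th place and $0$ elsewhere. For $q>2$ and $\epsilon>0$, we set
\[
\UU(j,q,\epsilon):=\big\{a\in\ell^1(G)^m:\|\eta a-\ee_j\|_q<\epsilon\text{ for some }\eta\in M\big\}.
\]

\begin{lemma}\label{criterion}
The sets $\UU(j,q,\epsilon)$ are open. If $a\in\UU(j,2+k^{-1},k^{-1})$ for all $1\leq j\leq m$ and $k\geq1$, then $a$ is injective on $\ell^p(G)^m$ for every $p\in[1,2)$.
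\end{lemma}

\begin{proof}
The estimate $\|\eta(a-a')\|_q\leq\|\eta\|_2\|a-a'\|_1$ gives the first assertion. Suppose that $\xi\in\ell^p(G)^m\subset\ell^2(G)^m$ and $a\xi=0$. Then $\xi_j=(\ee_j-\eta a)\xi$ for every $\eta\in M$. For all large $k$, \eqref{holder} applies with $q=2+k^{-1}$ and gives $\|\xi_j\|_\infty\leq k^{-1}\max_i\|\xi_i\|_p$. Thus $\xi=0$.
\end{proof}

\section{Two obstructions}

There are two situations in which the dimension cannot drop. Both follow from standard facts.

\begin{prop}\label{obstruct}
Suppose that $m>n\geq1$, that $p\in[1,\infty]$, and that $T:\ell^p(G)^m\to\ell^p(G)^n$ is bounded and equivariant. If $p\geq2$, or if $G$ is nearly abelian, then $T$ is not injective.
\end{prop}

\begin{proof}
Suppose that $p\geq2$. For $1\leq i\leq n$, the functional $\xi\mapsto(T\xi)_i(1)$ is bounded on $\ell^2(G)^m$, and hence is given by a vector $\zeta_i$. The closed invariant subspace generated by $\zeta_1,\dots,\zeta_n$ has von Neumann dimension at most $n$. So there is a nonzero $\xi\in\ell^2(G)^m$ orthogonal to it, and equivariance gives $T\xi=0$.

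Now suppose that $p<2$ and that $G/K$ is virtually abelian for some finite normal subgroup $K$. Restricting $T$ to the $K$-invariant vectors reduces us to the case where $G$ has an abelian subgroup $A$ of finite index $d$. Then $\ell^p(G)\cong\ell^p(A)^d$ as an $A$-module, and $T$ is an $nd\times md$ matrix over the ring $\mathcal R$ of bounded equivariant operators on $\ell^p(A)$. Each $S\in\mathcal R$ is convolution by $S1$: this is clear on $\C A$, and extends to $\ell^p(A)$ by \eqref{holder}. Thus $SS'1=(S1)(S'1)=S'S1$, and $\mathcal R$ is commutative. Over a nonzero commutative ring, a homogeneous linear system with more unknowns than equations has a nonzero solution \cite[\S1D]{Lam}. Applying the entries of such a solution to $1\in\ell^p(A)$ gives a nonzero vector in $\ker T$.
\end{proof}

\section{Flattening Fourier coefficients}\label{secflat}

An element of small rank is far from $1$ in $\ell^2(G)$. The next result says that for $q>2$ we can move it close to $1$ in $\ell^q(G)$, and that we can avoid a prescribed subspace while doing so.

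\begin{prop}\label{flat}
Suppose that $M$ has type $\mathrm{II}_1$, that $h\in M$, and that $R\in M$ is a projection with $\ctr R\leq\frac12$. Let $q>2$ and $\epsilon>\|1-c(h)\|_2$. Then there are $\eta\in M$ and $w,b\in\C G$ such that
\[
\eta R=0\quad\text{and}\quad\|\eta whb-1\|_q<\epsilon.
\]
\end{prop}

We use the concentration of Haar measure on $SU(N)$, which goes back to Gromov and Milman (see \cite[\S4.4]{AGZ}). There is a constant $\kappa>0$ such that, if $\phi:SU(N)\to\R$ has mean zero and is $L$-Lipschitz for the unnormalised Hilbert--Schmidt norm, then
\begin{equation}\label{conc}
\operatorname{Prob}(|\phi|>t)\leq2\exp(-\kappa Nt^2/L^2)\quad\text{for all }t>0.
\end{equation}

\begin{lemma}\label{random}
Suppose that $M$ has type $\mathrm{II}_1$, that $z$ is a nonzero central projection, and that $e$ is a projection with $\ctr e=z/k$ for an integer $k\geq2$. Then for every $q>2$ we have
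\[
\inf_{v\in M}\|kv^*ev-z\|_q=0.
\]
\end{lemma}

\begin{proof}
Fix $t>0$, and let $N$ be a multiple of $k$. We split both $e$ and $z-e$ into projections of centre-valued trace $z/N$. These $N$ projections are equivalent, so $e$ lies in a $*$-subalgebra $B\cong M_N(\C)$ with identity $z$. The element $x:=ke-z$ of $B$ has trace zero and $\|x\|\leq k$. For $v\in SU(N)\subset B$, we write $x_v:=v^*xv=kv^*ev-z$.

Let $E$ be the orthogonal projection of $\ell^2(G)$ onto $B$. Then $\sum_{s\in G}\|Es\|_2^2=\dim B=N^2$, and so $S:=\{s\in G:\|Es\|_2>t/k\}$ has at most $N^2k^2/t^2$ elements. For $s\notin S$ and every $v$ we have
\[
|x_v(s)|=|\langle x_v,Es\rangle|\leq t.
\]
Now take $s\in S$. The average of $x_v$ over $SU(N)$ is a multiple of $z$ with trace zero, so $v\mapsto x_v(s)$ has mean zero. It also satisfies
\[
|x_v(s)-x_{v'}(s)|\leq2k\|v-v'\|_2\leq2kN^{-1/2}\|v-v'\|_{\mathrm{HS}}.
\]
Applying \eqref{conc} to real and imaginary parts shows that
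\[
\operatorname{Prob}\big(\|x_v\|_\infty>t\big)\leq\frac{4N^2k^2}{t^2}\exp\Big(-\frac{\kappa N^2t^2}{16k^2}\Big).
\]
For large $N$ this is less than $1$, and so there exists $v$ with $\|x_v\|_\infty\leq t$. Then $\|x_v\|_q^q\leq t^{q-2}\|x_v\|_2^2\leq t^{q-2}k^2$. Since $t$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
We may suppose that $h\neq0$. The spectral projections $P_k:=1_{[1/k,\infty)}(h^*h)$ increase to $r(h)$, and hence the central projections $z_k:=1_{[1/k,\infty)}(\ctr P_k)$ increase to $c(h)$. We fix $k\geq2$ such that $z:=z_k$ is nonzero and $\|1-z\|_2<\epsilon$, and choose a projection $e\leq P_k$ with $\ctr e=z/k$. With $\phi(t):=t^{-1}1_{[1/k,\infty)}(t)$, the element $y:=e\phi(h^*h)h^*$ satisfies $yh=e$.

Since $\ctr r(y)\leq\ctr e\leq\frac12\leq\ctr(1-R)$, there is a partial isometry $u\in M$ with $u^*u=r(y)$ and $uu^*\leq1-R$. Since $\|1-z\|_q<\epsilon$, Lemma~\ref{random} gives $v\in M$ with $\|kv^*ev-1\|_q<\epsilon$. We take $\eta:=kv^*yu^*$. Then $\eta R=0$ and $\eta uhv=kv^*ev$. For $w,b\in\C G$ we have
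\[
\|\eta whb-\eta uhv\|_q\leq\|\eta uh\|\,\|b-v\|_2+\|\eta\|\,\|w-u\|_2\|hb\|.
\]
We can make the right-hand side as small as we like by choosing first $b$ and then $w$.
\end{proof}

\section{Summable elements of small rank}\label{secrank}

We want to apply Proposition~\ref{flat} to elements $h$ of $\ell^1(G)$ that have small rank and large central support. To find them we assume that
\begin{itemize}
\item[(E)] $G/\Delta$ either has infinite exponent or is locally finite.
\end{itemize}
If (E) fails, then $G/\Delta$ contains an infinite, finitely generated group of finite exponent. Elementary amenable torsion groups are locally finite \cite{Chou}, so all elementary amenable groups satisfy (E).

\begin{prop}\label{smallrank}
Suppose that $G$ satisfies \textnormal{(E)} and is not nearly abelian. Then for all $\delta,\epsilon>0$ there exists $h\in\ell^1(G)$ with $\rk h\leq\delta$ and $\|1-c(h)\|_2<\epsilon$.
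\end{prop}

The locally finite case needs two lemmas. The first is an easy instance of Dixmier's functional calculus \cite{Dix}, and the second adapts Glimm's halving argument.

\begin{lemma}\label{calculus}
Suppose that $G/\Delta$ is locally finite. Then there is a $*$-algebra $\Sm$ with $\C G\subset\Sm\subset\ell^1(G)$ such that $f(x)\in\Sm$ for all $x=x^*\in\Sm$ and $f\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
For a finitely generated subgroup $H$ with word length $|\cdot|$, let $\Sm(H)$ be the $*$-algebra of functions $x$ on $H$ such that $\sum_s|x(s)|(1+|s|)^k<\infty$ for all $k$. These algebras increase with $H$, and we take $\Sm$ to be their union.

The subgroup $H\cap\Delta$ has finite index in $H$, so it is finitely generated. Each of its generators has a centraliser of finite index, so its centre has finite index too. Thus $H$ is a disjoint union of cosets $s_1A,\dots,s_dA$ of a subgroup $A\cong\Z^r$. The Fourier transform on $A$ identifies $\ell^2(H)$ with $L^2(\T^r)^d$. It carries $x\in L(H)$ to multiplication by a matrix function $X$ whose $(i,j)$ entry has Fourier coefficients $a\mapsto x(s_ias_j^{-1})$. Hence $x\in\Sm(H)$ if and only if $X$ is smooth. If $X$ is smooth and self-adjoint, then Duhamel's formula shows that the derivatives of $e^{itX}$ of order $k$ on $\T^r$ are $O((1+|t|)^k)$. Thus $f(X)=\int\hat f(t)e^{itX}\,dt$ is smooth, and $f(x)\in\Sm(H)$.
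\end{proof}

\begin{lemma}\label{halving}
Suppose in addition that $M$ has type $\mathrm{II}_1$. For $h\in\Sm$ and $\epsilon>0$, there exists $h'\in\Sm$ such that $\rk h'\leq\frac12\rk h$ and $\tau(c(h'))>\tau(c(h))-\epsilon$.
\end{lemma}

\begin{proof}
We write $P:=r(h)$ as a sum of orthogonal projections $e_1=uu^*$ and $e_2=u^*u$. The $*$-algebra $h^*\Sm h$ is weakly dense in $PMP$. By Kaplansky's density theorem, there are self-adjoint contractions $x_k\in h^*\Sm h$ and contractions $w_k\in\C G$ such that $x_k\to e_1-e_2$ and $w_k\to u$ in $\ell^2(G)$. We choose $f\in C_c^\infty(\R)$ with support in $(0,\infty)$ and $f(1)=1$, and define
\[
h_k:=f(x_k)w_kf(-x_k)\in\Sm.
\]
Then $l(h_k)\leq1_{(0,\infty)}(x_k)$ and $r(h_k)\leq1_{(-\infty,0)}(x_k)$ are orthogonal subprojections of $P$. Thus $2\rk h_k\leq\rk h$.

Multiplication and continuous functional calculus are continuous for $\|\cdot\|_2$ on bounded sets, so $h_k\to e_1ue_2=u$ in $\ell^2(G)$. The central projection $z_k:=c(h)(1-c(h_k))$ annihilates $h_k$, and hence
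\[
\tfrac12\tau(z_k\rk h)=\|z_ku\|_2^2\leq\|u-h_k\|_2^2\to0.
\]
Since $z_k$ lies under the support of $\rk h$, this forces $\tau(z_k)\to0$. So we can take $h'=h_k$ for any large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smallrank}]
If $G/\Delta$ is locally finite, we start with $h=1$ and apply Lemma~\ref{halving} finitely many times.

Suppose instead that $G/\Delta$ has infinite exponent. We choose nonnegative smooth functions $f\neq0$ and $F$ on $\T$ such that $F=1$ on the support of $f$ and $\int F<\delta$. For each $N$ there exists $g\in G$ with $g^j\notin\Delta$ for $0<|j|<N$. For smooth $\phi$ we have $\phi(g)=\sum_j\hat\phi(j)g^j\in\ell^1(G)$, and \eqref{offDelta} gives
\begin{equation}\label{equidist}
\Big\|\ctr\phi(g)-\int_\T\phi\Big\|\leq\sum_{|j|\geq N}|\hat\phi(j)|.
\end{equation}
Thus for large $N$ we have $\ctr F(g)\leq\delta$, and $\ctr f(g)$ is invertible. Then $h:=f(g)$ has $c(h)=1$, and $\rk h\leq\delta$ because $l(h)\leq F(g)$.
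\end{proof}

\section{The embedding theorem}\label{secmain}

We can now answer the question in the introduction.

\begin{theorem}\label{main}
Suppose that $G$ satisfies \textnormal{(E)}, that $m>n\geq1$ and that $p\in[1,\infty]$.
\begin{enumerate}
\item There is a bounded, injective, equivariant map $\ell^p(G)^m\to\ell^p(G)^n$ if and only if $p<2$ and $G$ is not nearly abelian.
\item Suppose that $G$ is not nearly abelian, and let $0<\delta\leq\frac12$. Then there is a sequence $(a_i)$ in $\ell^1(G)$ with $\sum_i\|a_i\|_1\leq1$ and $\tau\big(\bigvee_il(a_i)\big)\leq\delta$ that has the following property. If $(\xi_i)$ is a bounded sequence in $\ell^p(G)$ for some $p\in[1,2)$ and $\sum_ia_i\xi_i=0$, then every $\xi_i$ is zero.
\end{enumerate}
\end{theorem}

The $a_i$ will be sums of the elements $d_k$ in the next lemma.

\begin{lemma}\label{triangular}
Under the hypotheses of Theorem~\textnormal{\ref{main}(2)}, there are $d_k\in\ell^1(G)$ and $\eta_k\in M$ for $k\geq1$ such that
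\begin{itemize}
\item[(a)] $\rk d_k\leq2^{-k}\delta$,
\item[(b)] $\eta_kd_j=0$ for $j<k$,
\item[(c)] $\|\eta_kd_k-1\|_{2+1/k}<1/k$,
\item[(d)] $\|d_k\|_1\leq2^{-k}$, and $\|\eta_j\|_2\|d_k\|_1\leq2^{-k}$ for $j<k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that we have $d_j$ and $\eta_j$ for $j<k$. By (a), the projection $R:=\bigvee_{j<k}l(d_j)$ has $\ctr R\leq\delta\leq\frac12$. Proposition~\ref{smallrank} gives $h\in\ell^1(G)$ with $\rk h\leq2^{-k}\delta$ and $\|1-c(h)\|_2<1/k$. We apply Proposition~\ref{flat} with $q=2+1/k$ and $\epsilon=1/k$ to get $\eta$, $w$ and $b$. For every $t>0$, the elements $d_k:=twhb$ and $\eta_k:=t^{-1}\eta$ satisfy (a), (b) and (c). For small $t$ they also satisfy (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with (2). We choose a sequence $i(1),i(2),\dots$ in which every positive integer occurs infinitely often, and define
\[
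a_i:=\sum_{\{k\,:\,i(k)=i\}}d_k.
\]
Then (d) gives $\sum_i\|a_i\|_1\leq1$. Each $l(a_i)$ lies under $\bigvee_kl(d_k)$, which has trace at most $\delta$ by (a).

Suppose that $p<2$, that $\|\xi_i\|_p\leq1$ for all $i$, and that $\sum_ia_i\xi_i=0$. Then $\sum_jd_j\xi_{i(j)}=0$, and this series converges absolutely in $\ell^2(G)$. Applying $\eta_k$ and using (b), we find
\[
\xi_{i(k)}=(1-\eta_kd_k)\xi_{i(k)}-\sum_{j>k}\eta_kd_j\xi_{i(j)}.
\]
For large $k$ we have $p^{-1}+(2+1/k)^{-1}\geq1$, and then \eqref{holder}, (c) and (d) give
\[
\|\xi_{i(k)}\|_\infty\leq\frac1k+\sum_{j>k}\|\eta_k\|_2\|d_j\|_1\|\xi_{i(j)}\|_2\leq\frac1k+2^{-k}.
\]
Each $i$ equals $i(k)$ for arbitrarily large $k$, so $\xi_i=0$. This proves (2).

In (1), the conditions are necessary by Proposition~\ref{obstruct}. When they hold, (2) shows that $\xi\mapsto\big(\sum_{i\leq m}a_i\xi_i,0,\dots,0\big)$ is injective.
\end{proof}

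A ring $\mathcal R$ satisfies the \emph{strong rank condition} if there is no injective homomorphism of right modules $\mathcal R^m\to\mathcal R^n$ with $m>n$. The algebra $L(G)$ always does, and $\C G$ does if and only if $G$ is amenable \cite{Bar,KL}. Module homomorphisms between finitely generated free $\ell^1(G)$-modules are the same as bounded equivariant maps, so the case $p=1$ of the theorem gives a third answer for the algebra in between.

\begin{cor}
Suppose that $G$ satisfies \textnormal{(E)}. Then $\ell^1(G)$ satisfies the strong rank condition if and only if $G$ is nearly abelian. Otherwise $\ell^1(G)$ has a right ideal that is free of infinite rank.
\end{cor}

\section{Weak isomorphisms}

The operators in Theorem~\ref{main}(2) have small range. When $G/\Delta$ is not a torsion group, we can instead make the range dense.

\begin{theorem}\label{weakiso}
Suppose that $G/\Delta$ has an element of infinite order, and that $m>n\geq1$. Then there is an $n\times m$ matrix $A$ over $\ell^1(G)$ such that
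\begin{enumerate}
\item $A:\ell^p(G)^m\to\ell^p(G)^n$ is injective for $1\leq p<2$, and has dense range for $1<p<\infty$;
\item $A^*:\ell^q(G)^n\to\ell^q(G)^m$ is injective with dense range for $2<q<\infty$.
\end{enumerate}
\end{theorem}

We fix $g\in G$ with infinite order modulo $\Delta$, and $m\geq2$. Then $M$ has type $\mathrm{II}_1$, and \eqref{equidist} gives $\ctr f(g)=\int f$ for all $f\in C^\infty(\T)$. By an \emph{arc} we mean a proper closed arc in $\T$ with positive length and midpoint $1$. We say that a row is \emph{admissible} if it has the form
\[
a=F(g)\ee_1U,
\]
where $U\in GL_m(\ell^1(G))$ and $F\geq0$ is a smooth function whose zero set is an arc. For $k\geq1$, we let $\VV_k$ be the set of rows $a\in\bigcap_j\UU(j,2+k^{-1},k^{-1})$ for which some column $\zeta\in\ell^1(G)^m$ satisfies $\|a\zeta-1\|_{1+1/k}<k^{-1}$. Each $\VV_k$ is open.

\begin{lemma}\label{admissible}
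For each $k$, every admissible row is a limit of admissible rows in $\VV_k$.
\end{lemma}

\begin{proof}
Let $a=F(g)\ee_1U$, and let $J$ be the zero set of $F$. We write $r=1+k^{-1}$, $q=2+k^{-1}$ and $\epsilon=(k\|U\|_1\|U^{-1}\|_1)^{-1}\leq k^{-1}$.

We first choose a cut-off function. Take $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For small $\sigma>0$, the formula $\phi(e^{2\pi i\theta})=\chi(\theta/\sigma)$ for $|\theta|\leq\frac12$ defines a smooth function with Fourier coefficients $\sigma\hat\chi(\sigma j)$. Thus $\|\phi(g)\|_r^r=O(\sigma^{r-1})$. We fix $\sigma$ so small that $\|\phi(g)\|_r<\epsilon$, and choose an arc $J_0\subset J$ on which $\phi=1$.

Next we choose an arc $J'$ in the interior of $J_0$, a smooth $F_0\geq0$ with zero set $J'$, and nonzero smooth functions $f_2,\dots,f_m\geq0$ with disjoint supports in $J_0\setminus J'$. Each $f_j(g)$ has central support $1$. So Proposition~\ref{flat} (with $R=0$) gives $y_j\in M$ and $b_j\in\C G$ such that
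\[
\|y_jf_j(g)b_j-1\|_q<\epsilon.
\]
We may multiply $y_j$ on the right by the spectral projection of $g$ for the support of $f_j$. Thus we may suppose that $y_jF(g)=0$, and that $y_jf_i(g)=0$ for $i\neq j$.

For $\gamma>0$, we set $F':=F+\gamma^2F_0$ and
\[
\rho:=\big(F'(g),\,\gamma f_2(g)b_2,\,\dots,\,\gamma f_m(g)b_m\big).
\]
Then $\rho U\to a$ as $\gamma\to0$. The zero set of $F'$ is $J'$, so each $f_j/F'$ is smooth, and $\rho=F'(g)(1,x_2,\dots,x_m)$ with $x_j\in\ell^1(G)$. Since $(1,x_2,\dots,x_m)$ is the first row of an invertible triangular matrix, $\rho U$ is admissible.

It remains to show that $\rho U\in\VV_k$ for small $\gamma$. The function $\psi:=(1-\phi)/F'$, defined to be $0$ on $J_0$, is smooth. The column $\zeta:=U^{-1}(\psi(g),0,\dots,0)^{\mathsf T}$ satisfies $\rho U\zeta=1-\phi(g)$, and hence $\|\rho U\zeta-1\|_r<k^{-1}$. With $\eta_1:=\psi(g)$, and $\eta_j:=\gamma^{-1}y_j$ for $j\geq2$, we have
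\[
\eta_1\rho=(1-\phi(g))\ee_1\quad\text{and}\quad\eta_j\rho=\gamma y_jF_0(g)\ee_1+y_jf_j(g)b_j\ee_j.
\]
So for small $\gamma$ we have $\|\eta_j\rho-\ee_j\|_q<\epsilon$ for all $j$. Then for each $i$,
\[
\Big\|\Big(\sum_j(U^{-1})_{ij}\eta_j\Big)\rho U-\ee_i\Big\|_q=\Big\|\sum_j(U^{-1})_{ij}(\eta_j\rho-\ee_j)U\Big\|_q<k^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weakiso}]
Part (2) follows from (1) by duality. By taking a direct sum with an identity matrix, we reduce (1) to the case $n=1$. Let $X$ be the closure in $\ell^1(G)^m$ of the set of admissible rows. Lemma~\ref{admissible} says that each $\VV_k\cap X$ is dense in $X$, and so Baire's theorem gives a row $A\in\bigcap_k\VV_k$. By Lemma~\ref{criterion}, $A$ is injective for $p<2$. For $1<p<\infty$, the closure of the range of $A$ in $\ell^p(G)$ is invariant and contains $1$, and hence is all of $\ell^p(G)$.
\end{proof}

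\begin{cor}\label{nodim}
Suppose that $G/\Delta$ is not a torsion group, and that $p\in(1,\infty)\setminus\{2\}$. Then every invariant of Banach $G$-modules that is preserved by weak isomorphisms takes the same value on all the modules $\ell^p(G)^n$ with $n\geq1$.
\end{cor}

\begin{example}
Suppose that $G$ is finitely generated and elementary amenable, but not virtually abelian. The argument in Lemma~\ref{calculus} shows that $G/\Delta$ is infinite, and hence it is not a torsion group \cite{Chou}. So Theorems~\ref{main} and~\ref{weakiso} both apply. This covers the discrete Heisenberg group, the lamplighter groups and the solvable Baumslag--Solitar groups $BS(1,k)$ for $k\geq2$. The theorems also apply to $\Q\rtimes\Q_+^\times$, which is torsion-free and icc.
\end{example}

\section{Generic operators over amenable groups}

So far we have not used amenability. It provides an approximate identity for the ideal
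\[
I:=\Big\{x\in\ell^1(G):\sum_{s\in G}x(s)=0\Big\},
\]
and for icc groups this can replace the elements of small rank. Thus the next theorem does not need~(E).

\begin{theorem}\label{generic}
Suppose that $G$ is amenable and icc, and that $m\geq1$. Then there is a dense $G_\delta$ set of rows in $I^m$ that are injective on $\ell^p(G)^m$ for every $p\in[1,2)$.
\end{theorem}

We cannot replace $I$ by $\ell^1(G)$: for $m\geq2$, the rows with an invertible entry form an open set, and none of them is injective. For the proof we need a version of Lemma~\ref{random} with control of the $\ell^1$-norm.

\begin{lemma}\label{quant}
Suppose that $G$ is icc, that $P\in M$ is a projection with $\theta:=\tau(P)>0$, that $q>2$, and that $N\geq2$ is even. Then there exists $b\in I\cap\C G$ with $\|b\|_1=N$ such that
\[
\big\|(N\theta)^{-1}b^*Pb-1\big\|_q\leq4N^{2/q-1}\theta^{-1/2}.
\]
\end{lemma}

\begin{proof}
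The function $x:=P/\theta$ has $x(1)=1$ and $\|x\|_2=\theta^{-1/2}$. We choose a finite symmetric set $\Phi$ containing $1$ such that the restriction $x_0$ of $x$ to $\Phi$ satisfies $\|x-x_0\|_2\leq N^{-2}$. We then choose $s_1,\dots,s_N\in G$ in turn so that each of the three families
\[
\{s_i^{-1}\Phi\}_i,\qquad\{s_i^{-1}\Phi s_j\}_{i<j},\qquad\{s_i^{-1}(\Phi\setminus\{1\})s_i\}_i
\]
is pairwise disjoint. At each step the first two conditions exclude finitely many elements, and the third excludes finitely many cosets of centralisers of nontrivial elements. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}, so the choice is possible.

We take $b:=\sum_i(-1)^is_i$. Then $b\in I$, $\|b\|_1=N$, and
\[
b^*x_0b-N=\sum_is_i^{-1}(x_0-1)s_i+\sum_{i<j}(-1)^{i+j}s_i^{-1}x_0s_j+\sum_{i>j}(-1)^{i+j}s_i^{-1}x_0s_j.
\]
In each of the three sums the terms have disjoint supports; for the last sum this is because $\Phi$ is symmetric. Each sum has at most $N^2$ terms, and each term has $\ell^q$-norm at most $\theta^{-1/2}$. Since $\|b^*(x-x_0)b\|_q\leq1$, we get $\|b^*xb-N\|_q\leq4N^{2/q}\theta^{-1/2}$. Now we divide by $N$.
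\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
By Lemma~\ref{criterion} and Baire's theorem, it suffices to show that each $\UU(j,q,\epsilon)\cap I^m$ is dense in $I^m$. So we take $a\in I^m$ and $\gamma>0$. We write $\alpha:=1-2/q$, and fix an integer $k>1+(2\alpha)^{-1}$.

The elements $s-1$ span a dense subspace of $I$. So if $\mu_0$ is the uniform probability measure on a sufficiently right-invariant F{\o}lner set, then $\|\mu_0a\|_1\leq3^{-k}\gamma$. The probability measure $\mu:=\mu_0^*\mu_0$ satisfies the same inequality, and the binomial theorem gives
\begin{equation}\label{close}
\big\|(1-\mu/\lambda)^ka-a\big\|_1\leq3^k\|\mu a\|_1\leq\gamma\quad\text{for all }\lambda\in[\tfrac12,1].
\end{equation}
The operator $\mu$ is positive, and it has norm $1$ because $G$ is amenable. Since $\tau$ is faithful, the spectral measure $\nu$ of $\mu$ with respect to $\tau$ has $\beta:=\nu([\frac12,1])>0$. By repeated bisection we find nested closed intervals $J\subset[\frac12,1]$, of arbitrarily small length $t$, such that $\nu(J)\geq\beta t$. Let $\lambda$ be their common point.

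For one of these intervals, we set $P:=1_J(\mu)$ and $\theta:=\tau(P)\geq\beta t$. We let $N$ be the least positive even integer with $4N^{-\alpha}\theta^{-1/2}<\epsilon/2$, so that $N=O(t^{-1/(2\alpha)})$ as $t\to0$. With $b$ as in Lemma~\ref{quant}, we define
\[
a':=(1-\mu/\lambda)^ka+\gamma N^{-1}b\,\ee_j\quad\text{and}\quad\eta:=(\gamma\theta)^{-1}b^*P.
\]
Then $a'\in I^m$, and \eqref{close} gives $\|a'-a\|_1\leq2\gamma$. We have
\[
\eta a'-\ee_j=\eta(1-\mu/\lambda)^ka+\big((N\theta)^{-1}b^*Pb-1\big)\ee_j.
\]
The second term has $\ell^q$-norm less than $\epsilon/2$. Since $\|P(1-\mu/\lambda)^k\|\leq(2t)^k$, the first has $\ell^2$-norm, and hence $\ell^q$-norm, at most
\[
(\gamma\theta)^{-1}N(2t)^k\|a\|_1=O\big(t^{\,k-1-1/(2\alpha)}\big).
\]
The exponent is positive, so $a'\in\UU(j,q,\epsilon)$ when $t$ is small enough.
\end{proof}

\appendix
\section{Concluding remarks}\label{remarks}

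\subsection{Rates of decay}
For some amenable groups, no rate of decay can replace the hypothesis of finite type in Gournay's theorem. Suppose that $G$ is icc and has arbitrarily large finite subgroups $K$, as the lamplighter group $(\Z/2\Z)\wr\Z$ does. Then $h:=|K|^{-1}\sum_{s\in K}s$ has rank $|K|^{-1}$ and central support $1$. If we use these elements in Lemma~\ref{triangular}, then each $d_k$ has finite support, and we are still free to shrink it by any factor. So for every function $\omega:G\to[1,\infty)$, we can arrange in Theorem~\ref{main}(2) that
\[
\sum_i\sum_{s\in G}|a_i(s)|\,\omega(s)<\infty.
\]

\subsection{Sets of uniqueness}
Katznelson \cite{Katz} and Newman \cite{New} constructed, for $p<2$, closed subsets of $\T$ of nearly full measure that support no nonzero function with Fourier coefficients in $\ell^p(\Z)$. A smooth function vanishing on exactly such a set gives a convolution operator that is injective on $\ell^p(\Z)$, and whose range has small von Neumann dimension. Proposition~\ref{obstruct} shows that two of these operators cannot be combined into an injection of $\ell^p(\Z)^2$ into $\ell^p(\Z)$. Their rank is small on average, but it equals $1$ wherever it is not zero. This is why we need the centre-valued bound in Proposition~\ref{smallrank}.

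\subsection{Relations with work of Hayes and of Monod and Petersen}
For sofic groups and $1\leq p\leq2$, the dimension of Hayes \cite{Ha} takes the value $n$ on $\ell^p(G)^n$, and it cannot increase along an equivariant map with dense range. Theorem~\ref{weakiso} is consistent with this, and shows that the dimension can strictly decrease along a weak isomorphism. The obstruction in \cite{MP} is of a different kind. For $p>2$ and groups with an infinite elementary amenable subgroup, it consists of an increasing sequence of closed invariant subspaces with dense union, and a nonzero closed invariant subspace that meets each of them trivially. Corollary~\ref{nodim} applies on both sides of $p=2$ and involves no continuity axiom.

The restriction $p>1$ in Corollary~\ref{nodim} reflects a real difference. If $A:\ell^1(G)^m\to\ell^1(G)^n$ has dense range, then a Neumann series gives a right inverse for $A$. If $A$ is also injective, then it is an invertible matrix over $\ell^1(G)$, and acting on $\ell^2(G)$ shows that $m=n$.

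\subsection{Groups of finite exponent}
A matrix over $\ell^1(H)$ that is injective on $\ell^p(H)^m$ is also injective on $\ell^p(G)^m$ for every group $G$ containing $H$, because it acts on each coset $Hs$ separately. So the injections exist whenever $G$ has a subgroup to which Theorem~\ref{main}(2) or Theorem~\ref{generic} applies. We have not been able to remove the hypothesis (E) from Theorem~\ref{main} altogether. An amenable exception to part (1) would have no icc subgroup, and its quotient $G/\Delta$ would contain an infinite, finitely generated amenable group of finite exponent. We do not know whether any such group exists.

\begin{thebibliography}{99}

\bibitem{AGZ} G.W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge Univ. Press, Cambridge, 2010.

\bibitem{Bar} L. Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem} (with an appendix by D. Kielak), J. Eur. Math. Soc. \textbf{21} (2019), 3191--3197.

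\bibitem{Chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem{Dix} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960), 13--25.

\bibitem{Go1} A. Gournay, \emph{A dynamical approach to von Neumann dimension}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 967--987.

\bibitem{Go2} A. Gournay, \emph{Further properties of $\ell^p$ dimension}, J. Funct. Anal. \textbf{266} (2014), 487--513.

\bibitem{Gr} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps. I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{Ha} B. Hayes, \emph{An $l^p$-version of von Neumann dimension for Banach space representations of sofic groups}, J. Funct. Anal. \textbf{266} (2014), 989--1040.

\bibitem{KR} R.V. Kadison and J.R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, vol.~II, Academic Press, Orlando, 1986.

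\bibitem{Kan} E. Kaniuth, \emph{Der Typ der regul\"aren Darstellung diskreter Gruppen}, Math. Ann. \textbf{182} (1969), 334--339.

\bibitem{Katz} Y. Katznelson, \emph{Sets of uniqueness for some classes of trigonometrical series}, Bull. Amer. Math. Soc. \textbf{70} (1964), 722--723.

\bibitem{KL} P.H. Kropholler and K. Lorensen, \emph{Group-graded rings satisfying the strong rank condition}, J. Algebra \textbf{539} (2019), 326--338.

\bibitem{Lam} T.Y. Lam, \emph{Lectures on Modules and Rings}, Springer, New York, 1999.

\bibitem{Luck} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, Berlin, 2002.

\bibitem{MP} N. Monod and H.D. Petersen, \emph{An obstruction to $\ell^p$-dimension}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), 1363--1371.

\bibitem{Neu} B.H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

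\bibitem{New} D.J. Newman, \emph{The closure of translates in $l^p$}, Amer. J. Math. \textbf{86} (1964), 651--667.

\end{thebibliography}

\end{document}
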